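\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{S^{\rm poly}}
\newcommand{\bH}{\bar H}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Entanglement entropy of many polymer oscillators at a fixed polymer scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polymer and Schr\"odinger entropies of a fixed system are known to approach each other as the polymer scale $\mu$ goes to zero. We determine their difference at fixed small $\mu$ for any number of locally coupled harmonic oscillators whose frequencies are bounded away from zero. In $\nu$ dimensions the ground-state entanglement entropy of a region equals the Schr\"odinger entropy with explicitly renormalized masses, up to $O(\mu^4\log^{\nu+1}(1/\mu))$ per boundary site. The discrepancy is therefore $O(\mu^2)$ per boundary site, uniformly in the number of oscillators. This order is attained in general, but on homogeneous lattices the $\mu^2$ term vanishes.
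\end{abstract}

\section{Introduction}

The vacuum entanglement between a region and its surroundings grows with the area of their common boundary \cite{area}. This observation links quantum information with black hole thermodynamics, and it is usually derived in the Schr\"odinger representation. Loop quantum gravity uses unitarily inequivalent representations, of which polymer quantization \cite{afw} is the simplest example. It is natural to ask how far the entropy depends on this choice.

Demarie and Terno \cite{dt} showed that, for a fixed system, the entropies of physically equivalent states converge when the polymer scale $\mu$ vanishes. They pointed out that the convergence need not be uniform, and suggested that for $n$ oscillators the entropies may differ by a term of order $n\mu^2$. They left open the estimate at fixed $\mu$ and large $n$. A volume term of this kind would eventually overwhelm the area law.

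Barman and Sardar \cite{bs} later obtained an area law for a polymer scalar field, to first order in the coupling and without a bound on the remainder. Errors caused by discretizing field amplitudes have also been studied for quantum simulation \cite{digit}. Among general results, the entropy of a finite-dimensional spin system changes by at most a multiple of the area along a gapped path \cite{sie}. Kim and Kuwahara \cite{kk} proved an area law for gapped interacting bosons in one dimension, and proposed combining their tail bounds with \cite{sie} in higher dimensions. These general results assume a gap and do not give the value of the entropy. We know of no earlier estimate of the polymer discrepancy that is uniform in $n$.

We obtain such an estimate for the exact ground states of massive harmonic lattices. It holds in every dimension, for every region and superselection sector, and without a weak-coupling assumption. There is no volume term. The whole effect at order $\mu^2$ is a renormalization of the masses, and on a homogeneous lattice this does not change the entanglement. The spectral gap that the argument needs is proved along the way.

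Section 2 describes the polymer oscillators, and Section 3 states and proves the result. Section 4 evaluates the correction for two oscillators and compares it with \cite{dt,bs}. Section 5 discusses its limitations.

\section{Review of polymer quantization}

The polymer Hilbert space of a particle has an orthonormal basis $|x\rangle$, $x\in\mathbb R$. Translations are not weakly continuous, so the kinetic energy is built from a translation by a fixed distance $\mu$. The dynamics then preserves each regular graph $\mu(\mathbb Z+\vartheta)$, $0\le\vartheta<1$ \cite{afw}.

We set $\hbar$ and the masses to one, and give the $j$th oscillator its own scale $\mu_j$ and offset $\vartheta_j$. The Hilbert space of this sector is $\bigotimes_j\ell^2(\mu_j(\mathbb Z+\vartheta_j))$. The translation on the $j$th graph is $U_j=e^{i\theta_j}$, where $\theta_j=\mu_jp_j\in(-\pi,\pi]$ and $p_j$ is the Fourier variable. The Hamiltonian and the effective momenta are
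\begin{equation}
H=\sum_jK_j+\tfrac12\,x\cdot Vx,\qquad K_j=\frac{1-\cos\theta_j}{\mu_j^2},\qquad P_j=\frac{\sin\theta_j}{\mu_j}.
\end{equation}
With $F=Vx$ and $f$ smooth and periodic,
\begin{equation}\label{eom}
[x_j,f(\theta_j)]=i\mu_jf'(\theta_j),\quad i[H,x_j]=P_j,\quad i[H,f(\theta_j)]=-\tfrac12\mu_j\{F_j,f'(\theta_j)\}.
\end{equation}

The oscillators sit on the $n$ vertices of a graph $\Lambda$ whose balls satisfy $|B_r(j)|\le\kappa(1+r)^\nu$. The matrix $V$ is real and symmetric, and
\begin{equation}\label{class}
\omega_-^2\le V\le\omega_+^2,\qquad \omega_->0,\qquad V_{jl}=0\ \text{ if }\operatorname{dist}(j,l)>1.
\end{equation}
Couplings of any finite range are included by adding edges, and their signs are arbitrary. For $A\subset\Lambda$, the boundary $\partial A$ consists of the endpoints of the edges that join $A$ to its complement. We put $d_j=\operatorname{dist}(j,\partial A)$.

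The kinetic energy is bounded, so $H$ has compact resolvent. By the Perron--Frobenius theorem its ground state $\psi$ is unique and positive. It belongs to $\bigcap_r\operatorname{dom}H^r$, the space of rapidly decreasing sequences. This space is invariant under $e^{itH}$, smooth functions of $\theta_j$ and polynomially bounded functions of $x$, and commutators are computed on it.

We write $\av{\cdot}$ for expectations in $\psi$, $\rho_A$ for its reduced states, and $\bH$ for $H$ minus its ground-state energy. The positive constants $C,c,\mu_0$ depend only on $\kappa,\nu,\omega_\pm$, and $C,c$ may change from line to line. Throughout, $0<\mu_j\le\mu\le\mu_0$.

\section{Entropy}

We wish to compare $\Sp(A)=-\tr\rho_A\log\rho_A$ with the entropy $S(A;V)$ of the ground state of $\frac12p^2+\frac12x\cdot Vx$ in the Schr\"odinger representation. Define
\begin{equation}
Z_j=1-\tfrac14\mu_j^2\,(V^{1/2})_{jj},\qquad Z=\operatorname{diag}(Z_j),\qquad V_Z=Z^{1/2}VZ^{1/2}.
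\end{equation}
Rescaling each coordinate shows that $S(A;V_Z)$ is the Schr\"odinger entropy for the potential $V$ and masses $1/Z_j$.

\begin{theorem}\label{main}
For all $n$, all offsets and every $A\subset\Lambda$,
\begin{align}
|\Sp(A)-S(A;V_Z)|&\le C\mu^4\log^{\nu+1}(1/\mu)\,|\partial A|,\label{main1}\\
|\Sp(A)-S(A;V)|&\le C\mu^2|\partial A|.\label{main2}
\end{align}
If $Z_j$ is independent of $j$, as on a periodic translation-invariant lattice with a single polymer scale, then \eqref{main1} holds with $V$ in place of $V_Z$.
\end{theorem}

We first recall the known facts that will be used.

\emph{Gaussian entropy.} A Gaussian state with position and momentum covariance matrices $\Gamma^x,\Gamma^p$ and no mixed covariance has entropy \cite{area}
\begin{equation}\label{SG}
S_G=\tr\mathfrak s\big(4(\Gamma^x)^{1/2}\Gamma^p(\Gamma^x)^{1/2}-1\big),
\end{equation}
where
\[
\mathfrak s(\sigma^2-1)=\tfrac{\sigma+1}2\log\tfrac{\sigma+1}2-\tfrac{\sigma-1}2\log\tfrac{\sigma-1}2 .
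\]
The function $\mathfrak s$ is increasing and concave, and $0\le\mathfrak s(t)\le Ct^q/(1-q)$ for $\frac12\le q<1$. For any state with finite second moments, $S_G-S$ is its relative entropy with respect to the Gaussian state with the same first and second moments. Hence $S_G-S$ is nonnegative and does not increase under partial traces \cite{nong}.

\emph{Trace inequalities} \cite{bhatia}. Rotfel'd's inequality gives $\tr\mathfrak s(M+N)\le\tr\mathfrak s(M)+\tr\mathfrak s(N)$ for $M,N\ge0$. It also shows that $\|M\|_q^q=\tr|M|^q$ is subadditive for $\frac12\le q\le1$. In this range $\|\cdot\|_{2q}$ is a norm, $\|M^\dagger N\|_q\le\|M\|_{2q}\|N\|_{2q}$, and $\|M\|_{2q}^{2q}\le\sum_j\|M_j\|^{2q}$, where $M_j$ are the columns.

\emph{Convexity.} A probability density $e^{-\mathcal A}$ on a Euclidean space with $\operatorname{Hess}\mathcal A\ge\delta>0$ satisfies $\Var f\le\delta^{-1}\E|\nabla f|^2$ \cite{bl}.

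\emph{Decay of matrix elements.} Under \eqref{class}, $|(z-V)^{-1}_{jl}|\le Ce^{-c\operatorname{dist}(j,l)}$ on a fixed contour around $[\omega_-^2,\omega_+^2]$ \cite{ct}. Thus the absolute row sums of $V^{-1}$, $V^{1/2}$ and $e^{-tV^{1/2}}$ are at most $C$, $C$ and $Ce^{-ct}$.

The proof begins with a gap that is uniform in $n$. We then show that the entropy is insensitive to the polymer scale far from $\partial A$. This leaves a boundary layer, in which we compare $\psi$ with a Gaussian state.

\subsection{Spectral gap}

We start with one oscillator, of scale $\mu$, in an arbitrary time-dependent field. Put $\omega=\sqrt2\,\omega_+$, $\eta=\omega\mu^2$ and $b=\omega^2\mu^2$. Let $k(t)$, $0\le t\le T$, be the walk on $\mathbb Z$ that jumps to each neighbour at rate $1/(2\mu^2)$, with counting measure for its initial point. Weight it by
\[
\exp\Big(-\int_0^T\big[\tfrac12bk(t)^2-h(t)k(t)\big]dt\Big),
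\]
where $h$ is a step function, and normalize. Define $\lambda(L)=2e^{bL/2}/(\omega L)$.

\begin{lemma}\label{one}
Let $\eta\le\frac12$ and $\lambda(L)<1$. The following hold for all $T$ and $h$.

(i) Functions of $k(t)$ and of $k(t+L)$ have correlation coefficient at most $\lambda(L)$ in modulus.

(ii) $\mathcal C(t,s)=\Cov(k(t),k(s))$ is nonnegative, and
\[
b\int_0^T\mathcal C(t,s)\,ds\le\frac{e^{2bL}}{1-\lambda(L)}.
\]
\end{lemma}

\begin{proof}
\emph{Monotonicity.} We use path switching, as in \cite{km}. Take independent copies $k,k'$, either both free or both started from given points at a time $t_0$, and set $D=k-k'$. The copies do not jump simultaneously, so $D$ changes sign only through zero. Exchanging them during an excursion of $D$ preserves the weight. Given $|D|$, the signs of the excursions are therefore independent and fair, except that distinct prescribed starting points fix the first sign. In particular, covariances $\frac12\E D(t)D(s)$ are nonnegative, and means increase with $h$.

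For the walk started at $z$, let $\mathcal Z_z$ be the partition function and $m_z(t)$ the mean. Put
\[
w_z=\log(\mathcal Z_{z+1}/\mathcal Z_z),\qquad a_z=w_{z-1}-w_z,\qquad I_z(t)=m_{z+1}(t)-m_z(t).
\]
For starting points $z+1$ and $z$, only the first excursion contributes to $\E[f(k(t))-f(k'(t))]$. Hence $I_z\ge0$, $w_z$ increases with $h$, and
\begin{equation}\label{lip}
|\E_{z+1}f(k(t))-\E_zf(k(t))|\le I_z(t)\operatorname{Lip}f .
\end{equation}
Translating the path by one step amounts to replacing $h$ by $h+b$:
\[
m_{z+1}(t;h+b)=m_z(t;h)+1,\qquad w_z(h+b)=w_{z-1}(h).
\]
The same holds for the mean $m$ of the free walk. It follows that $I_z\le1$, that $a_z\ge0$, and that raising $h$ pointwise by at most $b$ raises any mean by at most one. By \eqref{lip} and the Markov property, $I_z(t)$ is nonincreasing in $t$.

\emph{Curvature.} We claim that $y_z=1-e^{-a_z}\le\eta$. Let $s=T-t_0$ and $r_z=e^{w_z}$. The Feynman--Kac equation reads
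\[
\partial_s\log\mathcal Z_z=\frac{r_z+r_{z-1}^{-1}-2}{2\mu^2}-\tfrac12bz^2+hz .
\]
Taking a second difference gives
\[
\partial_sa_z=b+(\mathcal Ly)_z-\frac{r_z+r_{z-1}^{-1}}{2\mu^2}\,e^{a_z}y_z^2\le(\mathcal Ly)_z+\frac{\eta^2-y_z^2}{\mu^2},
\]
where $2\mu^2(\mathcal Ly)_z=r_z(y_{z+1}-y_z)+r_{z-1}^{-1}(y_{z-1}-y_z)$. We used $r_z+r_{z-1}^{-1}\ge2e^{-a_z/2}$.

Since $r_z$ decreases with $z$, we have $\mathcal L|z|\le M:=\max_s(r_0+r_{-1}^{-1})/(2\mu^2)$. For $\epsilon>0$ the function $y_z(s)-\epsilon(|z|+Ms)$ attains its maximum. Suppose that $y_z>\eta$ there. Then $s>0$, because $y=0$ at $s=0$, and so $\partial_sy_z\ge\epsilon M$. But $\partial_sy_z=(1-y_z)\partial_sa_z$ and $\partial_sa_z<(\mathcal Ly)_z\le\epsilon M$, a contradiction. Letting $\epsilon\to0$ proves the claim.

\emph{Proof of (i).} Start the copies at $z+1$ and $z$. Put $J=[t_0,t_0+L]$, $h^\tau=h+\tau b1_J$ and $Y=\frac b2\int_JD\,dt$. Averaging over the free signs multiplies the hyperbolic sine of the first excursion's contribution by hyperbolic cosines. Therefore
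\[
\E\sinh Y\ge\E Y\ge\tfrac12bL\,I_z(t_0+L).
\]
On the other hand,
\begin{align*}
\frac{\E e^Y}{\E e^{-Y}}&=e^{w_z(h^{1/2})-w_z(h^{-1/2})}\le e^{a_z(h^{-1/2})}\le\frac1{1-\eta},\\
\log\E e^{-Y}&=b\int_0^{1/2}\!d\tau\int_J\big[m_z(t;h^\tau)-m_{z+1}(t;h^{-\tau})\big]dt\le\tfrac12bL .
\end{align*}
Together these give $bL\,I_z(t_0+L)\le e^{bL/2}\eta/(1-\eta)$, so $I_z(t_0+L)\le\lambda(L)$.

By \eqref{lip}, the conditional expectation $Q$ over a time interval $L$ contracts Lipschitz constants by $\lambda(L)$. By time reversal, so does its adjoint. Lipschitz functions are dense and satisfy $\Var f\le(\operatorname{Lip}f)^2\Var k$. The spectral theorem then bounds $Q^\dagger Q$ by $\lambda(L)^2$ on functions of mean zero, which is (i).

\emph{Proof of (ii).} Use free copies, $J=[t-L,t+L]\cap[0,T]$ and $Y=b\int_JD\,ds$. The same average over signs gives
\[
2b\int_J\mathcal C(t,s)\,ds=\E D(t)Y\le\E D(t)\sinh Y=\E e^Y\,\big[m(t;h^1)-m(t;h^{-1})\big].
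\]
The last bracket is at most $2$. Also,
\[
\log\E e^Y=b\int_0^1d\tau\int_J\big[m(s;h^\tau)-m(s;h^{\tau-1})\big]ds\le2bL .
\]
Thus $b\int_J\mathcal C\,ds\le e^{2bL}$. For $s\ge t$, both $\E[k(t)|k(s)]$ and $\lambda(L)k(s)-\E[k(s+L)|k(s)]$ increase with $k(s)$, so their covariance is nonnegative. This means $\mathcal C(t,s+L)\le\lambda(L)\mathcal C(t,s)$. The same holds for earlier times, and summing the geometric series proves (ii).
\end{proof}

To pass to many oscillators we decouple them by a Gaussian field and show that its effective action is convex. This strategy is due to Bauerschmidt and Bodineau \cite{bb}; see \cite{mw} for a related use in transverse-field models.

\begin{proposition}\label{gap}
There is $\gamma>0$, depending only on $\omega_\pm$, such that $\bH\ge\gamma$ on $\psi^\perp$.
\end{proposition}

\begin{proof}
Take the Feynman--Kac measure of $H$ on $[0,T]$ with free ends, and write $V=\omega^2-(\omega^2-V)$. In the second term replace $x(t)$ by its averages over $N$ equal subintervals. The resulting weight is dominated by $\exp(-\frac12\omega_-^2\int|x|^2dt)$, so the measure converges to the original one as $N\to\infty$.

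Represent the second term by a Gaussian integral over step functions $h_j$, with weight
\[
\exp\Big(-\tfrac12\int h\cdot(\omega^2-V)^{-1}h\,dt+\int h\cdot x\,dt\Big).
\]
Given $h$, the oscillators are independent and each is covered by Lemma \ref{one}. The offsets only add constants to the fields.

Apply part (ii) with $\omega L=\eta^{-1/2}$. By the Schur test, the conditional covariance of $x$ is an operator on $L^2([0,T];\mathbb R^n)$ of norm at most $\chi=\omega^{-2}(1+C\mu_0)$. For small $\mu_0$ the effective action of $h$ therefore has Hessian at least
\[
\delta=(\omega^2-\omega_-^2)^{-1}-\chi\ge c .
\]
For a bounded path functional $\Phi$, the gradient of $\E[\Phi|h]$ is a projection of $\Cov(\Phi,x(\cdot)|h)$. Its squared norm is at most $\chi\Var(\Phi|h)$. The convexity inequality now gives
\[
\Var\Phi\le(1+\chi/\delta)\,\E\Var(\Phi|h).
\]

Let $\Phi=\int_0^Tf(x(t))dt$ with $f$ bounded and real. For $L=8/\omega$ and small $\mu_0$ we have $\lambda(L)\le\frac12$. Part (i) extends to independent products, since their conditional expectations are tensor products. Conditional correlation coefficients at times $t,s$ are thus at most $2^{-\lfloor|t-s|/L\rfloor}$, and
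\[
\Var\Phi\le4L(1+\chi/\delta)\int_0^T\Var f(x(t))\,dt .
\]
Let $N\to\infty$, divide by $T$, and let $T\to\infty$. With $\phi=(f-\av f)\psi$ we obtain $\av{\phi|\bH^{-1}\phi}\le C\|\phi\|^2$. Such vectors are dense in the real part of $\psi^\perp$.
\end{proof}

\subsection{Moments}

For Hermitian $O$, the gap gives $\gamma\Var O\le\frac12\av{[O,[H,O]]}$. In particular,
\begin{gather}
\Var\sum_jt_jx_j\le C\sum_jt_j^2,\qquad \Var\sum_jf_j(p_j)\le C\sum_j\av{f_j'(p_j)^2},\label{poin}\\
\Var f(x_j)\le C\mu_j^{-2}\sum_x\psi(x)\psi(x+\mu_je_j)\big[f(x_j+\mu_j)-f(x_j)\big]^2,\nonumber
\end{gather}
where the $f_j$ are periodic Lipschitz functions and $e_j$ is the $j$th unit vector.

Let $f$ be a bounded $1$-Lipschitz function of $x_j$ or of $p_j$. Applied to $e^{tf/2}$, these inequalities give $(1-Ct^2)\av{e^{tf}}\le\av{e^{tf/2}}^2$ for $|t|\le c$. Iterating, as in \cite{conc}, yields $\av{e^{t(f-\av f)}}\le C$.

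It remains to locate the distributions. Positivity of $\psi$ gives $\av{\sin\theta_j}=0$ and $\av{\cos\theta_j}\ge0$. Applying \eqref{poin} to these two functions gives $1-\av{\cos\theta_j}^2\le C\mu_j^2$, whence $\av{p_j^2}\le\frac12\pi^2\av{K_j}\le C$. Next, $\av{[H,P_j]}=0$ says that $\av{F_j}=\mu_j^2\operatorname{Re}\av{K_jF_j}$. Hence $|\av{F_j}|\le C\mu_j^2(1+|\av{F_j}|)$. This bounds $\av{F_j}$, and the row sums of $V^{-1}$ then bound $\av{x_j}$. We conclude that
\begin{equation}\label{tails}
\av{e^{c|x_j|}}+\av{e^{c|p_j|}}\le C .
\end{equation}

We also need mixed moments. Let $Q$ be a real polynomial of degree at most two, with bounded coefficients, in the coordinates in $B_1(j)$. Let $f$ be real, smooth and periodic. Commuting $Q$ through $f^2$ and using the Schwarz inequality gives
\begin{equation}\label{mixed}
\|f(\theta_j)Q\psi\|^2\le C\sum_{i=0}^2\mu_j^i\,\|(f^2)^{(i)}(\theta_j)\psi\| .
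\end{equation}

\subsection{Locality}

The next lemma replaces the small incremental entangling theorem of \cite{sie}, whose constant diverges with the local dimension. It bounds a conditional entropy variance by a R\'enyi entropy, an idea used in finite dimensions in \cite{df}.

\begin{lemma}\label{rate}
For $Y\subset\Lambda$ and $l\notin Y$ we have $\|(\log\rho_{Y\cup l}-\log\rho_Y)\psi\|\le C$. If $G$ is Hermitian and supported in $B\subset\Lambda$, then
\[
|\operatorname{Im}\av{G\psi|\log\rho_A\,\psi}|\le C|B|\,\|G\psi\| ,
\]
and the left side vanishes if $B$ lies on one side of the cut.
\end{lemma}

\begin{proof}
Let $Y'$ be the complement of $Y\cup l$. By the Schmidt decomposition the vector in question is $W\psi$, where $W=\log\rho_{Y'}-\log\rho_Y$ is a difference of commuting operators. For an eigenbasis $|e\rangle$ of $\rho_l$,
\[
\av{e^{-W/2}}=\tr\rho_{Y\cup l}^{1/2}\rho_Y^{1/2}\le\sum_e\big\|\langle e|\rho_{Y\cup l}^{1/2}|e\rangle\big\|_2\le\sum_e\langle e|\rho_l|e\rangle^{1/2}=\tr\rho_l^{1/2}.
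\]
Exchanging $Y$ and $Y'$ bounds $\av{e^{W/2}}$ in the same way. Hence $\av{W^2}\le8\tr\rho_l^{1/2}$.

Put $M=(1+2K_l)^{1/2}(x_l+i)$. Then $\tr\rho_l^{1/2}\le\|M^{-1}\|_2\|M\psi\|$, where the Hilbert--Schmidt norm is taken at the site $l$. We have
\[
\|M^{-1}\|_2^2=\sum_{x_l}\frac1{1+x_l^2}\cdot\frac{\mu_l}{2\pi}\int\frac{dp_l}{1+2K_l}\le C .
\]
Also $\|M\psi\|\le C$, by $[x_l,K_l]=iP_l$ and \eqref{tails}. This proves the first claim.

Since $G$ commutes with $\rho_{A\setminus B}$, the number $\av{G\psi|\log\rho_{A\setminus B}\,\psi}$ is real. Adding the sites of $A\cap B$ one at a time proves the second claim. If $B\subset A$, use $\log\rho_A\,\psi=\log\rho_{\Lambda\setminus A}\,\psi$.
\end{proof}

Now vary the parameters, keeping the offsets fixed and identifying all sectors with $\ell^2(\mathbb Z^n)$. Then $\dot\psi=-\bH^{-1}\dot H\psi$, where $\bH^{-1}$ is set to zero on $\psi$. The change in entropy along a smooth path is the integral of
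\begin{equation}\label{Sdot}
\dot S^{\rm poly}=-2\operatorname{Re}\av{\dot\psi|\log\rho_A\,\psi}.
\end{equation}
To justify this, differentiate $-\tr[(\rho_A+\epsilon)\log(\rho_A+\epsilon)-\epsilon\log\epsilon]$ and let $\epsilon\to0$. The bound $\|\log\rho_A\,\psi\|\le C|A|$ from Lemma \ref{rate} provides dominated convergence.

\begin{proposition}\label{local}
The derivatives defined by \eqref{Sdot} satisfy
\[
\Big|\mu_j\frac{\partial\Sp}{\partial\mu_j}\Big|\le C\mu_j^{1/2}e^{-cd_j},\qquad\Big|\frac{\partial\Sp}{\partial V_{jl}}\Big|\le Ce^{-cd_j}\quad(l\in B_1(j)).
\]
\end{proposition}

\begin{proof}
For the first derivative, $\dot H=-2K_j+x_jF_j$. With $D=\frac12\{x_j,P_j\}$, equation \eqref{eom} gives
\[
\dot H=R-i[H,D],\qquad R=-\mu_j^2K_j^2+\tfrac14\{x_j,\{1-\cos\theta_j,F_j\}\}.
\]
The commutator adds $i(D-\av D)\psi$ to $\dot\psi$. This is an on-site dilation, and it does not contribute to \eqref{Sdot}. By \eqref{tails} and \eqref{mixed}, $\|R\psi\|\le C\epsilon$ with $\epsilon=\mu_j^2$. For the second derivative take $R=\dot H$, a multiple of $x_jx_l$, and $\epsilon=1$. In both cases we must estimate the contribution of $\xi=-\bH^{-1}R\psi$. We use quasi-adiabatic continuation with a Lieb--Robinson bound for oscillators \cite{lr}.

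For an integer $r\ge1$, define $R_r$ by clipping each coordinate in $R$ to $[-r,r]$. If the term $\mu_j^2K_j^2$ is present, multiply it by a fixed smooth function of $K_j/r^2$ that equals one on $[0,1]$ and vanishes beyond $2$. Then $R_r$ is Hermitian and supported in $B_1(j)$, and for every site $l$
\[
\|R_r\|+\|[x_l,R_r]\|+\mu_l^{-1}\|[U_l,R_r]\|\le Cr^2,\qquad\|(R-R_r)\psi\|\le Ce^{-cr}.
\]
The first estimate uses $\mu_j^2K_j\le2$ and $P_j^2\le2K_j$. The second follows from \eqref{tails}, since $1-\cos\theta_j$ is a combination of translations by at most $\mu_j$.

Let $H_r$ consist of the terms of $H$ supported in $B_r(j)$, and put $O(t)=e^{itH_r}R_re^{-itH_r}$. Set $a_l=\|[x_l,O(t)]\|$ and $b_l=\mu_l^{-1}\|[U_l,O(t)]\|$. For $t\ge0$,
\[
a_l(t)\le a_l(0)+\int_0^tb_l\,ds,\qquad b_l(t)\le b_l(0)+\int_0^t\sum_{l'}|V_{ll'}|a_{l'}\,ds .
\]
The first inequality follows from $\dot x_l=P_l$. The second is Duhamel's formula for $H_r$ and $U_l^\dagger H_rU_l$, which differ by a constant plus $\mu_l$ times the force at $l$. Negative times are treated in the same way. Gronwall's inequality gives $a_l(t)\le Cr^2e^{v|t|-\operatorname{dist}(j,l)}$ with a constant $v\ge1$. Apply Duhamel's formula once more, to the couplings that leave $B_r(j)$, and use $\|x_l\psi\|\le C$. The result is
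\begin{equation}\label{LR}
\|(e^{it\bH}R_r-O(t))\psi\|\le C\min\{r^2,\ r^{\nu+2}e^{v|t|-r}\}.
\end{equation}

Let $w(t)$ be $\operatorname{sgn}t$ times the probability that a centred Gaussian of variance $r$ exceeds $|t|$. Then
\[
|w(t)|\le e^{-t^2/2r},\qquad\int w(t)e^{itE}dt=\frac{i(1-e^{-rE^2/2})}{E}.
\]
The operator $G_r=\int w(t)O(t)dt$ is Hermitian and supported in $B_r(j)$. Split the integral at $|t|=r/2v$. Equation \eqref{LR} and the gap give $\|\xi-iG_r\psi\|\le Ce^{-cr}$.

Apply Lemma \ref{rate} to each term of
\[
\xi=iG_r\psi+i\sum_{r'\ge r}(G_{r'+1}-G_{r'})\psi .
\]
If $d_j\ge1$, choose $r=d_j$. The first term then drops out, and $|\dot S^{\rm poly}|\le Ce^{-cd_j}$. For any $d_j$ we may instead choose $r$ of order $\log(2/\epsilon)$ and use $\|\xi\|\le C\epsilon$. This gives $|\dot S^{\rm poly}|\le C\epsilon\log^\nu(2/\epsilon)\le C\epsilon^{1/2}$. The geometric mean of the two bounds proves the proposition.
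\end{proof}

\subsection{Comparison with a Gaussian state}

\begin{proposition}\label{gauss}
For $\frac12\le q<1$ and every $A$,
\[
|\Sp(A)-S(A;V_Z)|\le\frac{C\varepsilon_q}{1-q},\qquad\varepsilon_q=\sum_j(\mu\mu_j)^{2q}.
\]
\end{proposition}

\begin{proof}
\emph{Embedding.} Choose a smooth, real, even function $\zeta$, supported in $[-\frac{3\pi}2,\frac{3\pi}2]$ and equal to one on $[-\frac\pi2,\frac\pi2]$, with $\sum_{l\in\mathbb Z}\zeta(\theta+2\pi l)^2=1$. Map a sequence $\phi$ at the site $j$ to the Schr\"odinger momentum wave function
\[
(J_j\phi)(p)=(\mu_j/2\pi)^{1/2}\,\zeta(\mu_jp)\sum_x\phi(x)e^{-ipx}.
\]
Each $J_j$ is an isometry, so $\Psi=(\bigotimes_jJ_j)\psi$ has the same entropies as $\psi$. The canonical operators satisfy
\[
J_j^\dagger\hat xJ_j=x_j,\qquad J_j^\dagger\hat pJ_j=\tilde p_j:=g(\theta_j)/\mu_j,
\]
where $g(\theta)=\sum_l(\theta+2\pi l)\zeta(\theta+2\pi l)^2$. The function $g$ is smooth, odd and periodic, and $g(\theta)=\theta$ for $|\theta|\le\pi/2$.

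The differences $J_j^\dagger\hat x^2J_j-x_j^2$ and $J_j^\dagger\hat p^2J_j-\tilde p_j^2$ are functions of $\theta_j$. They are bounded by $C\mu_j^{-2}$ and vanish for $|\theta_j|\le\pi/2$. By \eqref{tails}, the covariance matrices of $\Psi$ therefore differ from those of $x$ and $\tilde p$ in $\psi$ only by diagonal entries $O(e^{-c/\mu_j})$. Mixed covariances vanish because $\Psi$ is real in position space.

\emph{Equations of motion.} Let $u,v$ be the maps from $\mathbb C^n$ to the polymer Hilbert space with columns
\[
u_j=Z_j^{-1/2}(x_j-\av{x_j})\psi,\qquad v_j=-iZ_j^{1/2}\tilde p_j\psi .
\]
Their operator norms are at most $C$ by \eqref{poin}. With $\tO=V_Z^{1/2}$, equation \eqref{eom} becomes
\[
\bH u=v+\alpha,\qquad\bH v=u\tO^2+\beta .
\]
Here $\alpha_j=-iZ_j^{-1/2}(P_j-Z_j\tilde p_j)\psi$, and $\beta_j$ is the projection of $\frac12Z_j^{1/2}\{F_j,g'(\theta_j)-1\}\psi$ onto $\psi^\perp$. Equations \eqref{tails} and \eqref{mixed} give $\|\alpha_j\|\le C\mu_j^2$ and $\|\beta_j\|\le Ce^{-c/\mu_j}$. Since $\psi$ is real, the products $u^\dagger v$ and $u^\dagger\alpha$ reduce to commutators:
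\begin{equation}\label{ccr}
u^\dagger v=\tfrac12\operatorname{diag}\av{g'(\theta_j)},\qquad u^\dagger\alpha=\tfrac12\operatorname{diag}\av{Z_j^{-1}\cos\theta_j-g'(\theta_j)}.
\end{equation}

The defect $\Delta=v-u\tO$ satisfies $\bH\Delta+\Delta\tO=\beta-\alpha\tO$, so
\[
\Delta=\int_0^\infty e^{-t\bH}(\beta-\alpha\tO)e^{-t\tO}dt .
\]
Thus $\|\Delta\|_{2q}^{2q}\le C\varepsilon_q$, and the row-sum bounds give $\|\Delta_j\|\le C\mu^2$. The diagonal of $v^\dagger v=v^\dagger u\tO+v^\dagger\Delta$, together with $\|\tO-V^{1/2}\|\le C\mu^2$, shows that $\av{\tilde p_j^2}=\frac12(V^{1/2})_{jj}+O(\mu^2)$. Consequently
\[
\av{\cos\theta_j}=1-\tfrac12\mu_j^2\av{\tilde p_j^2}+O(\mu_j^4)=Z_j+O(\mu^2\mu_j^2).
\]
This is the reason for our choice of $Z_j$: the entries of $u^\dagger\alpha$ are only $O(\mu^2\mu_j^2)$.

\emph{Covariances.} Call a matrix $M$ negligible if $\|M\|_q^q\le C\varepsilon_q$. By \eqref{ccr}, $u^\dagger v-\frac12$ and $u^\dagger\alpha$ are negligible. So are $\Delta^\dagger\Delta$ and $\alpha^\dagger\Delta$, by H\"older's inequality. So is $u^\dagger\beta$, which is a sum of rank-one matrices of norms at most $C\|\beta_j\|$.

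For $Y=u^\dagger\Delta$, the identity $(\bH u)^\dagger\Delta=u^\dagger\bH\Delta$ reads
\[
\tO Y+Y\tO=M:=u^\dagger\beta-u^\dagger\alpha\tO-(\Delta+\alpha)^\dagger\Delta .
\]
Put $Q=(1-\tO)(1+\tO)^{-1}$, so that $\|Q\|\le1-c$. Then
\[
Y=2\sum_{i\ge0}(1+\tO)^{-1}Q^iMQ^i(1+\tO)^{-1},
\]
and $Y$ is negligible by subadditivity. Finally,
\[
u^\dagger u\,\tO=u^\dagger v-Y,\qquad v^\dagger v=v^\dagger u\,\tO+\tO Y+\Delta^\dagger\Delta .
\]
After the on-site rescaling by $Z_j^{\mp1/2}$, the covariance matrices of $\Psi$ thus differ from $\frac12\tO^{-1}$ and $\frac12\tO$ by negligible matrices. These last two are the covariances of the Schr\"odinger ground state for $V_Z$.

\emph{Entropies.} The expression \eqref{SG} is symmetric in $\Gamma^x,\Gamma^p$ and increasing in each. By Rotfel'd's inequality, adding $N\ge0$ to one of them raises it by at most $C\|N\|_q^q/(1-q)$, provided the other has norm at most $C$. Apply this in both directions, with $N$ the absolute values of the covariance differences restricted to $A$. The Gaussian entropy of the reduced state of $\Psi$ then satisfies
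\[
|S_G(A)-S(A;V_Z)|\le C\varepsilon_q/(1-q).
\]
For $A=\Lambda$ this gives $S_G(\Lambda)\le C\varepsilon_q/(1-q)$. Since $\Psi$ is pure, monotonicity of $S_G-S$ gives $0\le S_G(A)-\Sp(A)\le S_G(\Lambda)$, which completes the proof.
\end{proof}

\subsection{Proof of the theorem}

We use the preceding results with $\omega_-$ halved, so that they also cover $V_Z$. Integrate the second bound of Proposition \ref{local} along the segment between admissible matrices $V'$ and $V''$. Then send all polymer scales to zero at fixed $n$. Proposition \ref{gauss} and the continuity of \eqref{SG} give
\begin{equation}\label{lipV}
|S(A;V')-S(A;V'')|\le C\sum_{j,l}|V'_{jl}-V''_{jl}|\,e^{-cd_j}.
\end{equation}
The growth condition implies $\sum_{j:\,d_j\ge\ell}e^{-cd_j}\le Ce^{-c\ell/2}|\partial A|$ for $\ell\ge0$.

Choose $\ell=C_1\log(1/\mu)$ with $C_1$ large. At every site with $d_j>\ell$ replace $\mu_j$ by $t\mu_j$, and decrease $t$ from one towards zero. By Proposition \ref{local} the entropy changes by at most
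\[
C\int_0^1t^{-1/2}dt\sum_{j:\,d_j>\ell}e^{-cd_j}\le C\mu^4|\partial A| .
\]
At most $\kappa(1+\ell)^\nu|\partial A|$ sites keep their original scale. Apply Proposition \ref{gauss} with $q=1-1/\log(1/\mu)$, for which $\mu^{4q}=e^4\mu^4$, and let $t\to0$. We obtain
\[
|\Sp(A)-S(A;V_{Z'})|\le C\mu^4\log^{\nu+1}(1/\mu)\,|\partial A|,
\]
where $Z'_j=Z_j$ for $d_j\le\ell$ and $Z'_j=1$ otherwise.

By \eqref{lipV}, replacing $Z'$ by $Z$ costs at most $C\mu^4|\partial A|$. This proves \eqref{main1}. Replacing $Z$ by the identity costs at most $C\mu^2|\partial A|$, which proves \eqref{main2}. Finally, multiplying $V$ by a positive number is an on-site squeezing, so $S(A;V_Z)=S(A;V)$ when $Z$ is scalar. \qed

\section{Coupled harmonic oscillators}

Consider two oscillators with a common polymer scale, $V_{12}\ne0$ and normal frequencies $\omega_1,\omega_2$. Since $V^{1/2}=(V+\omega_1\omega_2)/(\omega_1+\omega_2)$, the symplectic eigenvalue of either reduced Schr\"odinger state satisfies
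\begin{equation}\label{sigma}
\sigma^2=1+\frac{V_{12}^2}{\omega_1\omega_2\,(V_{11}+V_{22}+2\omega_1\omega_2)} .
\end{equation}
Passing to $V_Z$ amounts to replacing $V_{11}+V_{22}$ in this formula by $zV_{11}+z^{-1}V_{22}$, where
\[
z=\sqrt{Z_1/Z_2}=1-\frac{\mu^2(V_{11}-V_{22})}{8(\omega_1+\omega_2)}+O(\mu^4).
\]
Theorem \ref{main} with $\nu=0$ therefore gives
\begin{equation}\label{two}
\Sp-S=\mu^2\,\frac{(V_{11}-V_{22})^2}{32(\omega_1+\omega_2)^3}\,\frac{\sigma^2-1}{\sigma}\log\frac{\sigma+1}{\sigma-1}+O\big(\mu^4\log(1/\mu)\big).
\end{equation}
For unequal oscillators the leading correction is strictly positive. Taking many independent pairs, each divided by the cut, shows that the order $\mu^2|\partial A|$ in \eqref{main2} cannot be improved.

For identical oscillators the $\mu^2$ term is absent, whereas \cite{dt} reports a negative one. That calculation quantizes the normal modes, so its graph is not a product of graphs for the two subsystems. It also inserts the variances of finite-difference momenta into the Gaussian formula although, as noted there, they violate the uncertainty relation. The embedding in Proposition \ref{gauss} supplies canonical momenta and avoids this difficulty.

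Barman and Sardar \cite{bs} quantize each oscillator separately, as we do. For a single oscillator of frequency $\omega$, their weak-coupling amplitude is proportional to $|x_{01}|^2/(E_1-E_0)$, and they find a shift at first order in $g=\omega\mu^2/4$. The shift comes from the value $\sqrt{2\omega}\,|x_{01}|\simeq1-3g/4$ in their equation (40). However, the sum rule
\[
2\sum_i(E_i-E_0)|x_{0i}|^2=\av{\cos\theta}\simeq1-g,
\]
together with $E_1-E_0\simeq\omega(1-g/2)$, gives $1-g/4$ to this order. With that value the shift cancels, in agreement with \eqref{two}.

\section{Summary and outlook}

We have estimated the difference between the polymer and Schr\"odinger entanglement entropies at a fixed polymer scale, for any number of massive, locally coupled oscillators. The difference is controlled by the boundary of the region, and it is computable through order $\mu^2$ from a Gaussian formula. In particular, the entropy per boundary site converges as $\mu\to0$ uniformly in the size of the system. A discrepancy of order $n\mu^2$, as envisaged in \cite{dt}, can occur only when the boundary itself contains of order $n$ sites.

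The result concerns ground states, and thermal entropies require a separate analysis. The constants and the admissible range of $\mu$ depend on $\omega_-$, so massless fields are not covered. We have not shown that the remainder in \eqref{main1} is optimal, or that its logarithms are necessary. Computing the $\mu^4$ term on a homogeneous lattice is the natural next step.

\end{document}
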